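\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}{Hypotheses}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\ch}{\mathsf c}
\newcommand{\di}{\mathrm d}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\title{CLT for high-temperature $\beta$-ensembles and integrable lattices:\\
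a cross-ratio approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the central limit theorem of Mazzuca
and Memin for polynomial linear statistics of random Lax matrices and of
$\beta$-ensembles at high temperature, including the identities that link the
two families through their free energies. The proof uses no spectral theory of
transfer operators. We write the partition function as a product of
cross-ratios, and we show that these are exponentially close to $1$ by
exchanging the tails of two copies of the system. We also show that one
centring constant in the original statement needs a mild condition, which holds
for the weights of all the classical models.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Mazzuca and Memin
\cite{MM}. That theorem describes the Gaussian fluctuations of traces of powers
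for the Lax matrices of several integrable lattices and for the
$\beta$-ensembles at high temperature, and it relates the two families through
their free energies. The original proof is spectral. Ours rests on a single
estimate for a ratio of four partition functions. Besides calculus, it needs
only Cauchy's inequalities and L\'evy's continuity theorem.

The Toda chain already displays the problem and the idea, so we discuss it
first.

\subsection{The Toda chain: a guiding example}

In Flaschka variables $(a_j,b_j)\in\R\times\R_+$, $j\in\mathbb Z/N\mathbb Z$,
the Toda equations read
\[
 \dot a_j=b_j^2-b_{j-1}^2,\qquad \dot b_j=\tfrac12 b_j(a_{j+1}-a_j).
\]
They preserve the spectrum of the periodic Jacobi matrix $L$ with diagonal
$(a_j)$ and off-diagonal $(b_j)$. Let $T$ be the same matrix with $b_N=0$. For
$\alpha>0$ and a confining polynomial $P$, consider the measures proportional to
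\[
 e^{-\Tr P(L)}\prod_{j=1}^N b_j^{2\alpha-1}\,\di\mathbf a\,\di\mathbf b
 \qquad\text{and}\qquad
 e^{-\Tr P(T)}\prod_{j=1}^{N-1} b_j^{2\alpha(1-j/N)-1}\,\di\mathbf a\,\di\mathbf b .
\]
The first is a generalized Gibbs ensemble of the Toda chain. Under the second,
the eigenvalues of $T$ form the real $\beta$-ensemble with $\beta=2\alpha/N$
\cite{DE}. Spohn \cite{Spohn} observed that the second model looks locally like
the first, with a parameter that decreases slowly from $\alpha$ to $0$. The
limiting variances of $\Tr L^s$ and $\Tr T^s$ should therefore satisfy
$\sigma^2_{\rm Toda}=\partial_\alpha(\alpha\sigma^2_{\rm HT})$, and this is one
of the conclusions of \cite{MM}.

After grouping the variables into blocks, both measures become spin chains with
nearest-neighbour interaction. If $Z_{[a,b]}$ is the partition function of the
piece of chain between $a$ and $b$, then by telescoping
\[
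 \log Z_J=\sum_{I\subset J}\log q_I,\qquad
 q_{[a,b]}=\frac{Z_{[a,b]}\,Z_{[a+1,b-1]}}{Z_{[a,b-1]}\,Z_{[a+1,b]}},
\]
the sum being over subintervals. Numerator and denominator both describe two
copies of the chain, and exchanging the tails of the copies turns one into the
other. We deduce that $\log q_I$ is exponentially small in $|I|$, even after a
small complex perturbation of the model. So $\log Z_J$ is a sum of almost local
terms that are smooth in all parameters. The central limit theorem becomes
Taylor's formula, and the link between the two models becomes a Riemann sum.

\subsection{Setting and main result}

We use the models of \cite{MM}. Let $\mathsf S$ be the $N\times N$ cyclic shift,
$\mathsf S_{j,j+1}=1$ with indices modulo $N$, and let
$D_a=\diag(a_1,\dots,a_N)$. The matrices of \textbf{type 1} are:
\begin{enumerate}[i),itemsep=1pt]
\item $L=D_a+D_b\mathsf S+(D_b\mathsf S)^\top$;
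\item $L=BB^\top$ with $B=D_a+D_b\mathsf S$;
\item $L=D_a\mathsf S-(D_a\mathsf S)^\top$;
\item $L=\Theta_{\rm odd}\Theta_{\rm even}$, where $N$ is even, $|a_j|\le1$, and
the two factors are the direct sums, over odd and over even $j$, of the blocks
$\Xi_j=\left(\begin{smallmatrix}\bar a_j&\rho_j\\ \rho_j&-a_j\end{smallmatrix}\right)$,
$\rho_j=\sqrt{1-|a_j|^2}$, acting on the coordinates $j,j+1$;
\item $L=D_a\mathsf S+\mathsf S^{-n}D_b$ for a fixed $n\ge1$, with $a\equiv1$ or
$b\equiv1$.
\end{enumerate}
The matrices $T$ of \textbf{type 2} are obtained by setting the \emph{corner
variable} to zero ($b_N$ in i) and ii), $a_N$ in iii)), or by replacing $\Xi_N$
with $\diag(\bar a_N,1)$ in iv). Model v) has no type 2 version.

Let $x_j$ collect the variables with index $j$. It ranges over a Borel subset
$X$ of $\R$ or $\R^2$. Fix a polynomial $P$, an integer $s\ge1$, a weight
$F:X\times(0,\infty)\to[0,\infty)$ and a measure $R$ on $X$. For $\alpha>0$ and
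$t\in\R$ put
\begin{align*}
 Z^{(1)}_N(\alpha,t)&=\int_{X^N} e^{-\Re\Tr P(L)-it\Re\Tr L^s}
     \prod_{j=1}^N F(x_j,\alpha)\,\di x_j,\\
 Z^{(2)}_N(\alpha,t)&=\int_{X^N} e^{-\Re\Tr P(T)-it\Re\Tr T^s}\,R(\di x_N)
     \prod_{j=1}^{N-1}F\big(x_j,\alpha(1-\tfrac jN)\big)\,\di x_j .
\end{align*}
We call $\mu^{(1)}_N$ and $\mu^{(2)}_N$ the probability measures obtained by
normalizing the integrands at $t=0$. The \emph{free energies} are
\[
 \cF^{(e)}(\alpha,t)=-\lim_{N\to\infty}\frac1N\log Z_N^{(e)}(\alpha,t),
 \qquad e=1,2,
\]
where the logarithm is continuous in $t$ and real at $t=0$.

Several works treat particular cases or related questions. For the Toda chain,
the link with $\beta$-ensembles was established at the level of large
deviations by Guionnet and Memin \cite{GM}, and Aggarwal and Nicoletti \cite{AN}
recently obtained the space-time fluctuations at thermal equilibrium. Central
limit theorems at high temperature are due to Nakano and Trinh \cite{NT} for the
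quadratic potential, to Hardy and Lambert \cite{HL} on the circle, and to
Dworaczek Guera and Memin \cite{DGM} on the line. Xu \cite{Xu} characterizes
them through Bessel generating functions. To our knowledge, \cite{MM} contains
the only proof that covers both types of model in the present generality. It
combines Jentzsch's theorem, perturbation theory for compact operators, a
spectral gap that is uniform as $\alpha\to0$, an expansion of a long product of
non-commuting operators, and two Nagaev--Guivarc'h theorems. None of these is
needed here.

The ingredients of our argument have their own history. Analyticity of
one-dimensional systems goes back to Dobrushin \cite{Dob}; see also \cite{CO},
and \cite{CCO} for unbounded spins. The passage between mixing and absence of
complex zeros is the theme of Dobrushin and Shlosman \cite{DS}. Sequential
Perron--Frobenius theorems serve a similar purpose for uniformly elliptic Markov
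chains \cite{DH}. The sum over subintervals is the one-dimensional case of the
finite lattice method \cite{dNE}. Exchanging parts of two copies is the idea
behind the Karlin--McGregor formula \cite{KM} and disagreement percolation
\cite{vdB}, and splitting a constant off a kernel is the device of Doeblin and
Nummelin \cite{Num}. Our contribution is to combine these ideas into a direct
proof whose constants depend only on tightness.

\paragraph{Statement of the results.}
The following terminology is that of \cite{MM}.

\begin{definition}\label{def:circ}
Fix $k\ge1$, write $N=kM+\ell$ with $0\le\ell<k$, and let
$\bx_a=(x_{(a-1)k+1},\dots,x_{ak})$. A function $Y$, given on $X^N$ for all
large $N$, is \emph{$k$-circular} with \emph{seed} $y$ and \emph{weed} $\wt y$
if
\[
 Y=\sum_{a=1}^{M-1}y(\bx_a,\bx_{a+1})+\wt y(\bx_1,\bx_M,x_{kM+1},\dots,x_N).
\]
Here $y$ does not depend on $N$, $\wt y$ depends on $N$ only through $\ell$, and
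both are measurable and bounded on bounded sets. For type 2, only values of
$x_N$ in the support of $R$ are considered.
\end{definition}

\begin{lemma}\label{lem:circ}
Let $Q$ be a polynomial and let $k$ be even and large enough. Then
$\Re\Tr Q(L)$ and $\Re\Tr Q(T)$ are $k$-circular with a common seed. The seed
and the weeds can be taken to be sums of at most $2k$ diagonal entries of
$\Re Q(L)$ or $\Re Q(T)$.
\end{lemma}

The short proof is in Appendix \ref{app:circ}. We write $\|\cdot\|$ for the
total variation norm of a measure, and we set
\[
 z(u)=\int_X F(x,u)\,\di x,\qquad \nu_u(\di x)=\frac{F(x,u)}{z(u)}\,\di x .
\]

\begin{assumption}\label{hyp}\leavevmode
\begin{enumerate}[\rm H1.,itemsep=1pt]
\item For some $k$, the functions $\Re\Tr P(L)$ and $\Re\Tr L^s$ are
$k$-circular with seeds $W$ and $h$, and the same seeds serve for $T$. The seed
$W$ and the corresponding weeds $\wt W$ are bounded below, and $|h|^3e^{-W}$ is
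bounded.
\item The map $u\mapsto F(\cdot,u)$ is continuous from $(0,\infty)$ to
$L^1(X)\setminus\{0\}$, and $z(u)\asymp u^{-\tau}$ as $u\to0$ for some $\tau$.
For every $\bar\alpha>0$ the family $(\nu_u)_{u\le\bar\alpha}$ is tight, that
is, $\sup_{u\le\bar\alpha}\nu_u(|x|>\varrho)\to0$ as $\varrho\to\infty$.
\item $R$ is a probability measure.
\end{enumerate}
\end{assumption}

The speed at which the weight varies along the type 2 chain is measured by
\[
 \omega_N=\sum_{j=1}^N\ \sup\Big\{\|\nu_u-\nu_v\|\ :\ u,v>0,\ \
 \tfrac{\alpha(j-1)}N\le u,v\le\tfrac{\alpha j}N\Big\}.
\]

\begin{theorem}\label{thm:main}
Under Hypotheses \ref{hyp} there are continuous functions $A:(0,\infty)\to\R$
and $\sigma^2:(0,\infty)\to[0,\infty)$, bounded near $0$, such that the
following holds for every $\alpha>0$.
\begin{enumerate}[\rm(a)]
\item Under $\mu_N^{(1)}$, the variable
$\big(\Re\Tr L^s-NA(\alpha)\big)/\sqrt N$ converges in law to
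$\cN(0,\sigma^2(\alpha))$.
\item There are real numbers $m_N=N\int_0^1A(\alpha x)\,\di x+O(1+\omega_N)$
such that, under $\mu_N^{(2)}$, the variable $(\Re\Tr T^s-m_N)/\sqrt N$
converges in law to $\cN\big(0,\int_0^1\sigma^2(\alpha x)\,\di x\big)$.

One always has $\omega_N=o(N)$. If $\omega_N=o(\sqrt N)$, one can take
$m_N=N\int_0^1A(\alpha x)\,\di x$. This is the case whenever
$F(x,u)=F_0(x)g(x)^u$ with $g>0$.
\item For $t$ in a neighbourhood of $0$, locally uniform in $\alpha$, both free
energies exist, are $C^2$ in $t$, and satisfy
$\cF^{(1)}=\partial_\alpha\big(\alpha\cF^{(2)}\big)$. Moreover
\begin{align*}
 A(\alpha)&=-i\,\partial_t\cF^{(1)}(\alpha,0), &
 \int_0^1A(\alpha x)\,\di x&=-i\,\partial_t\cF^{(2)}(\alpha,0),\\
 \sigma^2(\alpha)&=\partial_t^2\cF^{(1)}(\alpha,0), &
 \int_0^1\sigma^2(\alpha x)\,\di x&=\partial_t^2\cF^{(2)}(\alpha,0).
\end{align*}
\end{enumerate}
\end{theorem}

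\begin{remark}[The hypotheses of \cite{MM} imply ours]
H1 and H3 are assumed in \cite[Theorem 1.5]{MM}. There $F$ is also smooth in
$u$, with $\sqrt F$ dominated in $L^2$ locally uniformly in $u$. This gives
continuity in $L^1$, hence tightness for $u$ in compact subsets of
$(0,\infty)$. It is further assumed that $z(u)\sim d_1u^{-\tau}$ for a positive
integer $\tau$, while the mass of $F(\cdot,u)$ outside some compact set stays
bounded. This gives tightness as $u\to0$, so H2 holds. The remaining
assumptions of \cite{MM}, such as the approximate factorization of $e^{-W}$,
are not used.
\end{remark}

\begin{remark}[Two corrections]
Theorem \ref{thm:main} is \cite[Theorem 1.5]{MM}, in the numbering of the arXiv
version, except at two places where the printed statement has to be amended.

First, the formulas for the means are printed with $+i$. Since
$Z_N(\alpha,t)/Z_N(\alpha,0)$ is the expectation of $e^{-it\Re\Tr L^s}$, the
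factor is $-i$.

Second, (b) is printed with the centring $N\int_0^1A(\alpha x)\,\di x$ for every
admissible $F$. In that generality it is false: Appendix \ref{app:ex} gives a
weight that satisfies all the hypotheses of \cite{MM} and for which this
centring fails. Some condition such as $\omega_N=o(\sqrt N)$ is thus
unavoidable. It holds for every weight of the form $F_0g^u$, and these are the
weights $F$ used in the applications in \cite{MM}.
\end{remark}

\begin{remark}
The proof sees the observable only through its seed and weeds. Hence $\Re z^s$
may be replaced by $\Re Q(z)$ for any complex polynomial $Q$ for which H1
holds, for instance by $\operatorname{Im}z^s$.
\end{remark}

\textbf{Plan of the paper.} Section \ref{sec:app} checks the hypotheses for the
classical models. Section \ref{sec:method} states the cross-ratio estimate,
Section \ref{sec:proof} derives Theorem \ref{thm:main} from it, and Section
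\ref{sec:tech} proves it. Section \ref{sec:concl} contains some closing
comments. The appendices contain the proof of Lemma \ref{lem:circ} and the
counterexample.

\section{Application}\label{sec:app}

Table \ref{tab} lists the five pairs of models compared in \cite{MM}, with their
weights. The polynomial $P$ is real in the first three rows. In those rows, $R$
may be any nonzero measure under which the corner variable vanishes and
$e^{-c|x|^2}$ is integrable for all $c>0$. In the last two rows, $R$ is any
probability measure. For example, $R=\di a\otimes\delta_0(\di b)$ in the first
row gives the real $\beta$-ensemble.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|l|}
\hline
Lattice / ensemble & Matrix & $X$ & $F(x,u)$ & Leading term of $P$\\
\hline
Toda / real & i) & $\R\times\R_+$ & $b^{2u-1}$ & $c_0z^{2d}$\\
Exponential Toda / Laguerre & ii) & $\R_+^2$ & $(ab)^{2u-1}$ & $c_0z^{d}$\\
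Volterra / antisymmetric & iii) & $\R_+$ & $x^{2u-1}$ & $(-1)^dc_0z^{2d}$\\
Ablowitz--Ladik / circular & iv) & $\{|x|\le1\}$ & $(1-|x|^2)^{u-1}$ & arbitrary\\
Schur flow / Jacobi & iv) & $[-1,1]$ & $(1-x^2)^{u-1}$ & arbitrary\\
\hline
\end{tabular}
\caption{The classical weights. Here $c_0>0$ and $d\ge1$.}\label{tab}
\end{table}

\begin{corollary}
For every row of Table \ref{tab} and every $s\ge1$, the conclusions of Theorem
\ref{thm:main} hold for $\mu_N^{(1)}$ and $\mu_N^{(2)}$, with
$m_N=N\int_0^1A(\alpha x)\,\di x$.
\end{corollary}

\begin{proof}
In the last two rows $X$ is compact, so H1 follows from Lemma \ref{lem:circ}.
H2 holds because $z(u)$ equals $\pi/u$ and
$\sqrt\pi\,\Gamma(u)/\Gamma(u+\frac12)$ respectively.

In the first three rows we move a Gaussian factor into $F$, as in \cite{MM}.
Let $\Lambda(z)$ be $z^2$, $z$, $-z^2$, and let $\psi(x)$ be $a^2+2b^2$,
$a^2+b^2$, $2x^2$, respectively. Then $\Tr\Lambda(L)=\sum_j\psi(x_j)$. The
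matrix $L$ is normal, with spectrum in $\R$, $\R_+$, $i\R$ respectively. For
small $c>0$, the function $\Re(P-2c\Lambda)$ is bounded below on that set. By
the spectral theorem, the diagonal entries of $\Re(P-2c\Lambda)(L)$ are bounded
below by the same constant. So are, up to a factor, the seed $W_0$ and the weed
$\wt W_0$ that Lemma \ref{lem:circ} gives for $P-2c\Lambda$.

Replace $(F,R,P)$ by $(Fe^{-c\psi},\,e^{-c\psi}R,\,P-c\Lambda)$ and normalize
$R$. This changes neither the measures nor the free energies. Write
$\Psi(\bx_a)$ for the sum of $\psi$ over a block. The new potential has seed and
weed
\[
 W=W_0+\frac c2\big(\Psi(\bx_a)+\Psi(\bx_{a+1})\big),\qquad
 \wt W=\wt W_0+\frac c2\big(\Psi(\bx_1)+\Psi(\bx_M)\big)+c\sum_{j>kM}\psi(x_j).
\]
They also serve for $T$, since $T=L$ when $x_N$ is in the support of $R$. Both
are bounded below, $e^{-W}$ has Gaussian decay in all its variables, and $h$ is
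a polynomial. So H1 holds. Finally, $z(u)$ is $\Gamma(u)$ or $\Gamma(u)^2$ times
an exponential, and the second moments of $\nu_u$ are bounded for
$u\le\bar\alpha$. So H2 holds. In all five rows $F$ has the form $F_0g^u$.
\end{proof}

\section{Cross-Ratio Method}\label{sec:method}

Let $J\subset\mathbb Z$ be a finite interval and let $(S_j)_{j\in J}$ be
measurable spaces. A \emph{chain} $\ch=(\pi_j,K_j)$ consists of complex measures
$\pi_j$ on $S_j$ and bounded measurable complex functions $K_j$ on
$S_j\times S_{j+1}$. Chains form a Banach space with norm
$\|\ch\|=\max_j\max(\|\pi_j\|,\sup|K_j|)$. For an interval $I=[a,b]\subset J$
with $|I|$ points, let
\[
 Z_I(\ch)=\int\prod_{j=a}^{b-1}K_j(y_j,y_{j+1})\prod_{j=a}^b\pi_j(\di y_j),
 \qquad Z_\emptyset=1 .
\]
The \emph{cross-ratio} of $I$ is $q_I=Z_I$ if $a=b$, and otherwise
\[
 q_I=\frac{U_I}{V_I},\qquad U_I=Z_{[a,b]}Z_{[a+1,b-1]},\qquad
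 V_I=Z_{[a,b-1]}Z_{[a+1,b]} .
\]
It depends only on the part of the chain that lies in $I$. When no partition
function vanishes, two telescoping products give
\begin{equation}\label{eq:tele}
 \frac{Z_{[a,b]}}{Z_{[a+1,b]}}=\prod_{b'=a}^bq_{[a,b']},\qquad\qquad
 Z_I=\prod_{I'\subset I}q_{I'},
\end{equation}
where $I'$ runs over nonempty subintervals.

\begin{definition}
Let $\kappa:(0,1)\to(0,1]$. A chain is \emph{$\kappa$-tight} if the $\pi_j$ are
probability measures, $0\le K_j\le1$, and for every $\eta\in(0,1)$ there are
measurable sets $E_j\subset S_j$ with $\pi_j(E_j)\ge1-\eta$ and
$K_j\ge\kappa(\eta)$ on $E_j\times E_{j+1}$.
\end{definition}

\begin{theorem}\label{thm:key}
There are $r,C>0$ and $\theta\in(0,1)$, depending only on $\kappa$, with the
following property. If $\ch^0$ is $\kappa$-tight and $\|\ch-\ch^0\|<r$, then for
every interval $I$ we have $Z_I(\ch)\neq0$ and $\Re q_I(\ch)>0$, and the
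principal logarithm $\phi_I=\log q_I$ satisfies
\[
 |\phi_I(\ch)|\le C\theta^{|I|}.
\]
\end{theorem}

The proof is given in Section \ref{sec:tech}. Each $Z_I$ is a bounded
multilinear function of the $\pi_j$ and $K_j$, so $\phi_I$ is holomorphic on the
ball $\|\ch-\ch^0\|<r$. Apply Cauchy's inequalities to
$(\zeta_1,\zeta_2,\zeta_3)\mapsto\phi_I(\ch+\sum_l\zeta_l\mathsf e_l)$, for unit
vectors $\mathsf e_l$ and $|\zeta_l|<r/6$. With a larger $C$, they bound the
differentials of $\phi_I$:
\begin{equation}\label{eq:cauchy}
 \|D^d\phi_I(\ch)\|\le C\theta^{|I|}\qquad\text{for }0\le d\le3
 \text{ and }\|\ch-\ch^0\|\le r/2 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\bar\alpha>\alpha$. Constants may depend on $\bar\alpha$ but not on $N$,
which is taken large. Adding constants to $W$ and $\wt W$ leaves the measures
unchanged and shifts both free energies by the same constant. We may therefore
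assume $W,\wt W\ge0$.

We treat the two types together, with the notation
\[
\begin{array}{llll}
 \text{type 1:}& S_N=\Re\Tr L^s,& u(x)=\alpha,& \omega=0;\\[2pt]
 \text{type 2:}& S_N=\Re\Tr T^s,& u(x)=\alpha(1-x),& \omega=\omega_N .
\end{array}
\]
The \emph{reference law} makes the $x_j$ independent with laws $\nu_{u(j/N)}$,
except that $x_N$ has law $R$ for type 2. Put $K^t=e^{-W-ith}$, and let $\wt h$
be the weed of $S_N$. Then
\begin{equation}\label{eq:ZY}
 Z_N(\alpha,t)=Y_N(t)\prod_j z\big(u(\tfrac jN)\big),\qquad
 Y_N(t)=\E_{\rm ref}\Big[e^{-\wt W-it\wt h}\prod_{a=1}^{M-1}K^t(\bx_a,\bx_{a+1})\Big],
\end{equation}
where $j\le N$ for type 1 and $j<N$ for type 2.

Let $\Pi$ be the convex hull of the products
$\nu_{u_1}\otimes\dots\otimes\nu_{u_k}$ with $u_l\le\bar\alpha$. For a sequence
$\bpi=(\pi_a)$ in $\Pi$, let $(\bpi,t)$ denote the chain with measures $\pi_a$
and all kernels equal to $K^t$. The family $\Pi$ is tight and $W$ is bounded on
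bounded sets. Taking large balls for the sets $E_a$, we see that all the chains
$(\bpi,0)$ are $\kappa$-tight for one function $\kappa$.

For $d\le3$, H1 gives $|\partial_t^dK^t|\le(1+|h|^3)e^{-W}\le C$. Hence
$t\mapsto K^t$ is $C^2$ for the supremum norm, with Lipschitz second derivative.
Choose $t_0>0$ such that $\sup|K^t-K^0|\le r/2$ for $|t|\le t_0$. By
\eqref{eq:cauchy}, the chain rule and the convexity of $\Pi$, for $d=0,1,2$ and
$|t|,|t'|\le t_0$ we have
\begin{equation}\label{eq:lip}
\begin{aligned}
 |\partial_t^d\phi_I(\bpi,t)|&\le C\theta^{|I|},\\
 |\partial_t^d\phi_I(\bpi,t)-\partial_t^d\phi_I(\bpi',t')|
   &\le C\theta^{|I|}\Big(|t-t'|+\max_{a\in I}\|\pi_a-\pi'_a\|\Big).
\end{aligned}
\end{equation}
Writing $\nu_u^{\otimes k}$ also for the constant sequence, define
\[
 p(u,t)=\frac1k\sum_{m\ge1}\phi_{[1,m]}(\nu_u^{\otimes k},t).
\]
By \eqref{eq:lip} and H2, the functions $p$, $\partial_tp$ and $\partial_t^2p$
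are bounded and continuous on $(0,\bar\alpha]\times[-t_0,t_0]$. The formula for
$p$ does not involve $\bar\alpha$.

From now on $\pi_a$ is the reference law of the block $\bx_a$, for
$2\le a\le M-1$. By \eqref{eq:tele}, the logarithm of the partition function of
these blocks is
\[
 \Phi_N(t)=\sum_{I\subset[2,M-1]}\phi_I(\bpi,t).
\]
The next lemma computes $\Phi_N$, and the one after it restores the boundary
terms.

\begin{lemma}\label{lem:riemann}
For $d=0,1,2$ and $|t|\le t_0$,
\[
 \partial_t^d\Phi_N(t)=N\int_0^1\partial_t^dp(u(x),t)\,\di x+O(1+\omega).
\]
\end{lemma}

\begin{proof}
Let $o_j$ be the oscillation of $x\mapsto\nu_{u(x)}$ on
$[\frac{j-1}N,\frac jN]\cap[0,1)$, so that $\sum_jo_j=\omega$. Let
$I=[a,a+m-1]\subset[2,M-1]$ and $x\in[\frac{(a-1)k}N,\frac{ak}N]$. For every
$b\in I$,
\[
 \|\pi_b-\nu_{u(x)}^{\otimes k}\|\le k\sum_{(a-1)k<j\le(a+m-1)k}o_j .
\]
Insert this in \eqref{eq:lip}, average over $x$, and sum over $a$ with $m$
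fixed. Each $o_j$ is counted at most $m$ times, and the ranges of $x$ cover
$[0,1]$ up to a set of length at most $(m+2)k/N$. So the intervals of length $m$
contribute to $\partial_t^d\Phi_N(t)$ the amount
\[
 \frac Nk\int_0^1\partial_t^d\phi_{[1,m]}(\nu_{u(x)}^{\otimes k},t)\,\di x
 +O\big(m\theta^m(1+\omega)\big).
\]
It remains to sum over $m\ge1$.
\end{proof}

\begin{lemma}\label{lem:fold}
After decreasing $t_0$, we have $Y_N(t)=e^{\Phi_N(t)+\Delta_N(t)}$ for
$|t|\le t_0$. The functions $\Delta_N$ are continuous, real at $0$ and uniformly
bounded, and $\sup_N|\Delta_N(t)-\Delta_N(0)|\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
We fold the ring into an open chain $\ch^t$ with $n=\lceil M/2\rceil$ sites. Its
first variable is $\xi_1=(\bx_1,\bx_M,x_{kM+1},\dots,x_N)$, the argument of the
weeds. Next come $\xi_a=(\bx_a,\bx_{M+1-a})$ for $1<a<n$, and $\xi_n$ consists
of the remaining one or two blocks. The kernel between $\xi_a$ and $\xi_{a+1}$
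is the product of the two factors $K^t$ that join them. If $\xi_n$ has two
blocks, the factor between these is included in the last kernel.

For $a\ge2$, the variable $\xi_a$ carries its reference law. If $\lambda$ is the
reference law of $\xi_1$, we give $\xi_1$ the complex measure
\[
 \zeta^{-1}e^{-\wt W-it\wt h}\,\lambda,\qquad \zeta=\int e^{-\wt W}\di\lambda .
\]
As $N$ varies, the laws $\lambda$ are tight and the weeds are bounded on bounded
sets. So $c\le\zeta\le1$ for some $c>0$, and $\ch^0$ is $\kappa'$-tight for some
$\kappa'$ independent of $N$. For the same reason, the bound
\[
 \|\ch^t-\ch^0\|\le C|t|+c^{-1}\int\min(2,|t\wt h|)\,\di\lambda
\]
tends to $0$ with $t$, uniformly in $N$. Hence Theorem \ref{thm:key} applies to
$\ch^t$ for small $t$.

By construction, $Y_N(t)=\zeta Z_{[1,n]}(\ch^t)$ and
$e^{\Phi_N(t)}=Z_{[2,n]}(\ch^t)$. The first identity in \eqref{eq:tele} now
gives the formula for $Y_N$, with
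\[
 \Delta_N(t)=\log\zeta+\sum_{b=1}^n\phi_{[1,b]}(\ch^t).
\]
By \eqref{eq:cauchy}, $|\Delta_N(t)|\le C$ and
$|\Delta_N(t)-\Delta_N(0)|\le C\|\ch^t-\ch^0\|$.
\end{proof}

\begin{lemma}\label{lem:omega}
We have $\omega_N=o(N)$. If $F=F_0g^u$ with $g>0$, then $\omega_N=O(\log N)$.
\end{lemma}

\begin{proof}
Each term of $\omega_N$ is at most $2$. For any $\varepsilon>0$, the terms with
$j\ge\varepsilon N$ tend to $0$ uniformly, by continuity of $u\mapsto\nu_u$.
This proves the first claim.

If $F=F_0g^u$, the $u$-derivative of the density $F/z$ is
$(\log g-\int\log g\,\di\nu_u)F/z$. Since $|y|\le e^y+e^{-y}$, its $L^1$ norm
for $u\le\alpha$ is at most
\[
 2\int|\log g|\,\di\nu_u\le\frac4u\int\big(g^{u/2}+g^{-u/2}\big)\di\nu_u
 =\frac4u\cdot\frac{z(3u/2)+z(u/2)}{z(u)}\le\frac Cu ,
\]
by H2. So $\|\nu_u-\nu_v\|\le C|\log(u/v)|$, and $\omega_N\le2+C\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
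Define
\[
 A(u)=i\,\partial_tp(u,0),\quad \sigma^2(u)=-\partial_t^2p(u,0),\qquad
 m_N=i\Phi_N'(0),\quad v_N=-\Phi_N''(0).
\]
The functions $A$ and $\sigma^2$ are continuous and bounded near $0$. The
numbers $m_N$ and $v_N$ are the mean and the variance of
$\sum_{a=2}^{M-2}h(\bx_a,\bx_{a+1})$ under the Gibbs measure of the open chain
$(\bpi,0)$ on $[2,M-1]$. Thus $m_N\in\R$ and $v_N\ge0$. By Lemma
\ref{lem:riemann},
\begin{equation}\label{eq:mv}
 m_N=N\int_0^1A(u(x))\,\di x+O(1+\omega),\qquad
 v_N=N\int_0^1\sigma^2(u(x))\,\di x+O(1+\omega).
\end{equation}
For type 1, this shows in particular that $A$ is real and $\sigma^2\ge0$.

By \eqref{eq:lip}, $\Phi_N''$ is Lipschitz with constant $O(N)$. Since
$\E[e^{-itS_N}]=Y_N(t)/Y_N(0)$, Lemma \ref{lem:fold} and Taylor's formula give,
for fixed $t\in\R$,
\[
 \E\Big[e^{-it(S_N-m_N)/\sqrt N}\Big]
 =\exp\Big(-\frac{t^2v_N}{2N}+O(N^{-1/2})
      +\Delta_N\big(t/\sqrt N\big)-\Delta_N(0)\Big).
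\]
By \eqref{eq:mv} and Lemmas \ref{lem:fold} and \ref{lem:omega}, the right-hand
side tends to $\exp\big(-\frac{t^2}2\int_0^1\sigma^2(u(x))\,\di x\big)$. Parts
(a) and (b) follow from L\'evy's theorem, \eqref{eq:mv} and Lemma
\ref{lem:omega}.

For (c), note that $\log z(u)+\tau\log u$ is bounded and continuous on
$(0,\alpha]$. So the Riemann sums of $\log z(u(x))$ converge to its integral.
For $|t|\le t_0$, formula \eqref{eq:ZY} and Lemmas
\ref{lem:riemann}--\ref{lem:omega} then give
\[
 \cF^{(1)}(\alpha,t)=-\log z(\alpha)-p(\alpha,t),\qquad
 \cF^{(2)}(\alpha,t)=\int_0^1\cF^{(1)}(\alpha x,t)\,\di x
   =\frac1\alpha\int_0^\alpha\cF^{(1)}(u,t)\,\di u .
\]
Since $\cF^{(1)}$ is continuous, $\partial_\alpha(\alpha\cF^{(2)})=\cF^{(1)}$.
The other four identities follow by differentiating in $t$. This is allowed
under the integral because $\partial_tp$ and $\partial_t^2p$ are bounded and
continuous.
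\end{proof}

\section{Technical Results}\label{sec:tech}

It remains to prove Theorem \ref{thm:key}. Let $\ch^0$ be $\kappa$-tight and
$\|\ch-\ch^0\|<r$, where $r\le\kappa(\frac12)/4$ will be decreased twice. All
constants in this section depend only on $\kappa$.

The chain $|\ch|=(|\pi_j|,|K_j|)$ is also at distance less than $r$ from
$\ch^0$. A bar over a quantity means that it is computed for $|\ch|$. We have
$\|\ch\|\le2$. On the sets $E_j$ associated with $\eta=\frac12$ we have
$|\pi_j|(E_j)\ge\frac14$ and $|K_j|\ge\kappa(\frac12)/2$. Restricting the
integral to these sets gives
\begin{equation}\label{eq:lower}
 \bar Z_I\ge\gamma^{|I|},\qquad \gamma=\kappa(\tfrac12)/8 .
\end{equation}

\begin{lemma}[Exchange of tails]\label{lem:swap}
There are $r_1,C_1,n_1>0$ and $\theta_1\in(0,1)$ such that, if $r\le r_1$ and
$|I|\ge n_1$, then
\[
 |U_I-V_I|\le C_1\theta_1^{|I|}\,\bar V_I .
\]
\end{lemma}

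\begin{proof}
Define $\eta$ by $32(2\eta)^{1/4}=\gamma^2/2$, and let $E_j$ be the associated
sets for $\ch^0$. Put $\delta=\kappa(\eta)^2$ and
$r_1=\min(\kappa(\frac12)/4,\,\eta,\,\delta/12)$.

Let $I=[a,b]$ have $m=|I|-2\ge1$ inner sites. Integrating out the two end sites
produces the functions
\[
 f(y)=\int K_a(x,y)\,\pi_a(\di x),\qquad g(y)=\int K_{b-1}(y,x)\,\pi_b(\di x).
\]
Take two copies $y,y'$ of the inner variables, and put
$B_j=K_j(y_j,y_{j+1})K_j(y'_j,y'_{j+1})$. Then
\begin{equation}\label{eq:two}
 U_I-V_I=\int f(y_{a+1})\big[g(y_{b-1})-g(y'_{b-1})\big]
 \prod_{j=a+1}^{b-2}B_j\prod_{j=a+1}^{b-1}\pi_j(\di y_j)\pi_j(\di y'_j).
\end{equation}
Call a site $j$ \emph{good} if $y_j,y_j'\in E_j$, and \emph{bad} otherwise. Let
$\chi_j$ be the indicator that $j$ and $j+1$ are both good.

\emph{Step 1: each $B_j$ in \eqref{eq:two} may be replaced by
$B_j-\delta\chi_j$.} Make the replacements one at a time. The $j$th replacement
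changes the integral by $-\delta$ times an integral in which $\chi_j$ stands in
place of $B_j$. In that integral, exchange $y_l$ and $y_l'$ for all $l>j$. The
measure, $f(y_{a+1})$, $\chi_j$ and all the other bond factors, replaced or not,
are invariant. The bracket changes sign. So that integral is zero.

\emph{Step 2: each replacement gains a factor.} If $\chi_j=1$, then $B_j$ is
within $3r\le\delta/4$ of its value for $\ch^0$, which is a real number at least
$\delta$. Hence $|B_j-\delta|\le|B_j|-\delta/2\le(1-\delta/8)|B_j|$, because
$|B_j|\le4$. Therefore
\begin{equation}\label{eq:gain}
 |U_I-V_I|\le\int\Big(1-\frac\delta8\Big)^{\sum_j\chi_j}
 \bar f(y_{a+1})\big[\bar g(y_{b-1})+\bar g(y'_{b-1})\big]
 \prod_j|B_j|\prod_j|\pi_j|(\di y_j)|\pi_j|(\di y'_j).
\end{equation}
Without its first factor, the right-hand side equals $\bar U_I+\bar V_I$.

\emph{Step 3: most sites are good.} If at most $m/4$ sites are bad, then
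$\sum_j\chi_j\ge m/2-1$. These configurations contribute at most
$(1-\delta/8)^{m/2-1}(\bar U_I+\bar V_I)$ to \eqref{eq:gain}.

For the other configurations, we bound the integrand by $8\cdot4^m$, using
$\bar f,\bar g,|B_j|\le4$. The measure $|\pi_j|\otimes|\pi_j|$ has mass at most
$4$. It gives mass at most $8\eta$ to the event that $j$ is bad, since
$|\pi_j|(E_j^c)\le2\eta$. There are at most $2^m$ possible sets of bad sites. So
these configurations contribute at most
\[
 8\cdot4^m\cdot2^m\cdot4^m(2\eta)^{m/4}=8\,(\gamma^2/2)^m
 \le8\gamma^{-2}\,2^{-m}\,\bar V_I ,
\]
by \eqref{eq:lower}.

We have shown that $|U_I-V_I|\le C\theta_1^{|I|}(\bar U_I+\bar V_I)$ for some
$\theta_1<1$. Choose $n_1\ge3$ with $C\theta_1^{n_1}\le\frac12$. Applied to the
chain $|\ch|$, this inequality gives $\bar U_I\le3\bar V_I$ for $|I|\ge n_1$.
The lemma follows with $C_1=4C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
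Choose $\varepsilon>0$ such that $\theta=\theta_1e^{4\varepsilon}<1$. Then choose
$n_0\ge n_1$ such that, for all $n>n_0$,
\begin{equation}\label{eq:n0}
 C_1\theta^n\le\frac12,\qquad
 \frac{1-C_1\theta^n}{1+C_1\theta^n}\ge e^{-\varepsilon/n^2}.
\end{equation}
We prove by induction on $|I|$ that $Z_I\ne0$ and
\begin{equation}\label{eq:ind}
 |q_I|\ge e^{-\varepsilon/|I|^2}\,\bar q_I .
\end{equation}

\emph{Short intervals.} For $|I|\le n_0$, multilinearity gives
$|Z_I(\ch)-Z_I(\ch^0)|\le2n_04^{n_0}r$, and the same holds for $|\ch|$. Also
$\gamma^{n_0}\le Z_I(\ch^0)\le1$. By decreasing $r$, we can therefore make
$Z_I/Z_I(\ch^0)$ and $\bar Z_I/Z_I(\ch^0)$ as close to $1$ as we wish, for all
such $I$. This gives $Z_I\neq0$, \eqref{eq:ind}, $\Re q_I>0$ and
$|\phi_I|\le C$.

\emph{Long intervals.} Let $|I|=n>n_0$, and assume the claim for shorter
intervals. An interval $I'$ has at most $|I'|$ subintervals of each length, and
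$\sum_mm^{-2}<2$. So \eqref{eq:tele} and \eqref{eq:ind} give
$|Z_{I'}|\ge e^{-2\varepsilon|I'|}\bar Z_{I'}$ whenever $|I'|<n$. In particular
$|V_I|\ge e^{-4\varepsilon n}\bar V_I$. Lemma \ref{lem:swap}, applied to $\ch$
and to $|\ch|$, now yields
\[
 |q_I-1|\le C_1\theta^n,\qquad|\bar q_I-1|\le C_1\theta^n .
\]
By \eqref{eq:n0}, this proves \eqref{eq:ind}, and $q_I\ne0$ implies $Z_I\neq0$.
It also gives $\Re q_I>0$ and $|\phi_I|\le2C_1\theta^n$, which completes the
proof.
\end{proof}

\section{Conclusion and Outlook}\label{sec:concl}

Two limit theorems and five identities have been derived from one bound on
cross-ratios. The constants in that bound depend only on tightness. This is why
the end of the chain where the parameter tends to $0$ needs no separate
analysis, and why the periodic boundary condition costs only a regrouping of the
variables.

We have not revisited the other results of \cite{MM}, on correlations and on the
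Berry--Esseen bound. A natural next question is whether the cross-ratios still
decay for non-polynomial potentials, where the interaction no longer has finite
range.

\appendix

\section{Proof of Lemma \ref{lem:circ}}\label{app:circ}

In each model, an entry in row $j$ vanishes unless its column is within a fixed
cyclic distance of $j$. It is a continuous function of the variables within a
fixed cyclic distance of $j$, and it is bounded on bounded sets. Expanding the
matrix products, we find $D$, independent of $N$, such that $Q(L)_{jj}$ and
$Q(T)_{jj}$ involve only the $x_l$ with $l$ within cyclic distance $D$ of $j$.
We may also assume that, for $D<j\le N-D$, both are the same function of
$(x_{j-D},\dots,x_{j+D})$, which depends only on the parity of $j$.

Let $k>2D$ be even. For $1\le a<M$, the sum of $\Re Q(L)_{jj}$ over
$ak-\frac k2<j\le ak+\frac k2$ is then a fixed function $y(\bx_a,\bx_{a+1})$,
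and it is the same for $T$. This is the seed. The remaining $k+\ell$ diagonal
entries involve only $\bx_1$, $\bx_M$ and $x_{kM+1},\dots,x_N$. Their sum is the
weed. \qed

\section{The centring in Theorem \ref{thm:main}(b)}\label{app:ex}

We show that the hypotheses of \cite{MM} alone do not allow the choice
$m_N=N\int_0^1A(\alpha x)\,\di x$. Take model iii) with $X=\R_+$, $P(z)=-z^2$,
$s=2$ and $R=\delta_0$. With $k=1$, the seeds are $W(x,y)=x^2+y^2$ and $h=-W$,
and $\wt W=x_1^2+x_N^2$.

Let $F_0$ be a smooth probability density supported in $[0,1]$ and symmetric
about $\frac12$. Let $\chi\not\equiv0$ be smooth and compactly supported in
$(1,2)$, with $0\le\chi\le1$. Put $N_m=2^{3^m}$ and
\[
 \epsilon(u)=\sum_{m\ge1}2^{-m}\chi(2^mu)\cos(2\pi N_mu),\qquad
 F(x,u)=\frac{e^{2x^2}F_0(x)}u\Big(1+\epsilon(u)\big(x-\tfrac12\big)\Big).
\]
The function $\epsilon$ is smooth on $(0,\infty)$, is bounded by $\frac12$, and
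tends to $0$ at $0$. So $F$ is smooth, $z(u)\sim d_1/u$, and $\sqrt F$ and
$\partial_u\sqrt F$ are bounded locally uniformly in $u$. All the mass lies in
the compact set $[0,1]$, and $e^{-W}$ factorizes exactly. Thus all the
hypotheses of \cite{MM} hold.

Under both measures the $x_j$ are independent. Apart from $x_N=0$ in type 2,
they have densities $F_0(x)(1+\epsilon(u)(x-\frac12))$ for the appropriate values
of $u$. The statistic is $-2\sum_jx_j^2$. Part (a) therefore forces
$A(u)=A_0-A_1\epsilon(u)$, with $A_0$ constant and
$A_1=2\int(x-\frac12)^2F_0(x)\,\di x>0$. For type 2 and $\alpha=1$, the variance
of $\Tr T^2$ is $O(N)$, and
\[
 \E[\Tr T^2]-N\int_0^1A(x)\,\di x=-A_0-A_1e_N,\qquad
 e_N=\sum_{j=1}^{N-1}\epsilon\big(\tfrac jN\big)-N\int_0^1\epsilon(x)\,\di x .
\]

Let $N=N_m$, and consider the $l$th term of the series for $\epsilon$. If
$l<m$, its total variation is $O(N_l)$, so these terms together contribute
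$O(N_{m-1})=O(N^{1/3})$ to $e_N$. If $l\ge m$, its integral is $O(2^{-l}/N_l)$
by an integration by parts, so these integrals together contribute $O(1)$.
Moreover, for $l\ge m$ the cosine equals $1$ at every point $j/N$. The sums over
$j$ are therefore nonnegative, and the one with $l=m$ is asymptotic to
$4^{-m}N\int\chi$.

Hence $e_N\ge c\,4^{-m}N-O(N^{1/3})$ with $c>0$. Since $4^m$ is only a power of
$\log_2N$, we get $e_N/\sqrt N\to\infty$. So
$\big(\Tr T^2-N\int_0^1A(x)\,\di x\big)/\sqrt N$ tends to $-\infty$ in
probability along the sequence $N_m$.

\end{document}
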